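\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}

\begin{document}

\title{Higgs measurements, extra generations and vector-like fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Higgs data exclude extra chiral generations if nothing else is added to the
Standard Model, but vector-like quarks can cancel their contribution to gluon
fusion. We find the sharp one-loop limit of this cancellation for any number
of vector-like quarks with arbitrary isospins, hypercharges, masses, phases
and mixing. With one Higgs doublet, tree-level unitarity and the LHC data then
require a new quark lighter than 290~GeV, however it decays. If QCD remains
asymptotically free, the bound is 235~GeV and covers every extension by
fermions alone. If in addition the top quark does not mix with the new quarks,
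one, two and three extra generations require a quark below 210, 125 and
85~GeV. The leptons do not enter, so a neutrino near 50~GeV does not relax
these bounds.
\end{abstract}

\section{Introduction}\label{sec:intr}

The quarks $U,D$ and leptons $N,E$ of an extra chiral generation owe their
masses to the Higgs field, and their loops do not decouple. Ilyin et al.\
\cite{Ilyin} used this to show that precision electroweak data disfavor heavy
generations, while a few generations with $m_N\approx50$~GeV fit the data
well. The discovery of the Higgs boson gave a stronger test. Each generation
adds about twice the top quark amplitude to $gg\to h$ \cite{DL,KNV}, and a
perturbative fourth generation with no other new particles was excluded at
$5.3\sigma$ \cite{Eberhardt}.

This exclusion fails if other particles cancel the new loops. Cancellations by
colored scalars \cite{HV} and by a second Higgs doublet \cite{DKS} have been
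proposed. New bosons are not needed, however, because vector-like quarks can
also contribute with a negative sign \cite{KPW}. The survey of fermionic
extensions in \cite{BF} treats sets of up to four chiral multiplets, as well
as larger purely chiral sets. It does not cover a whole generation mixed with
vector-like multiplets. For such theories the only upper bound on the quark
masses that we know is the unitarity bound of Chanowitz, Furman and Hinchliffe
\cite{CFH}. It was derived for unmixed doublets, and equals 390~GeV for one
degenerate doublet in the convention used below. Direct searches reach much
higher masses, but they depend on the decay mode \cite{DY,EGS}.

We consider the Standard Model (SM) with one Higgs doublet, $N_g\ge1$ extra
generations and any set of vector-like quark multiplets. The latter contain
$N_V$ color-triplet Dirac fermions in total, each isospin component being
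counted separately. All renormalizable masses and Yukawa couplings are
allowed, and the colorless fermions are arbitrary. We put $n=2N_g$, so that
there are $n+N_V$ new quarks. The lightest of them has mass $m_1$.

That large fermion loop effects require light fermions or large Yukawa
couplings is known from particular vector-like models \cite{ABDF,DNRS}. Here
we solve the corresponding extremal problem for the whole class just defined
(Section~\ref{sec:sum}) and extend the bound of \cite{CFH} to the same class
(Section~\ref{sec:unit}). The resulting limits on $m_1$ are collected in
Table~\ref{tab:bounds}. We work at leading order throughout.

\section{Sum rule for gluon fusion}\label{sec:sum}

Collect all the quarks, including the six known ones, in columns $q_L$ and
$q_R$. Let $\phi_\alpha$ be the four real components of the Higgs doublet,
with $\phi_4=v+h$. Then
\begin{equation}
-{\cal L}=\bar q_L\Big(M_0+\sum_{\alpha=1}^4\phi_\alpha y_\alpha\Big)q_R
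+{\rm h.c.},\qquad Y=vy_4,\qquad M=M_0+Y .
\end{equation}
We use the basis in which $M={\rm diag}(m_i)$ with $m_i>0$, and define
$\kappa_i=\re Y_{ii}/m_i$.

Gluons do not change flavor, so only the $Y_{ii}$ enter $gg\to h$. Their
imaginary parts give a CP-odd amplitude, which can only increase the rate.
Neglecting the five light quarks, we have
\begin{equation}
\frac{\sigma(gg\to h)}{\sigma_{\rm SM}}\ge
\Big(\kappa_t+\frac{K}{F(m_t)}\Big)^2,\qquad
K=\sum_{\rm new}\kappa_iF(m_i).
\label{eq:rate}
\end{equation}
With $\tau=m_h^2/4m^2\le1$ the triangle function is \cite{GGMN}
\begin{equation}
F(m)=3\int_0^1\!dx\int_0^{1-x}\!dz\,\frac{1-4xz}{1-4\tau xz}
=\frac{3}{2\tau^2}\Big[\tau-(1-\tau)\arcsin^2\!\sqrt\tau\Big].
\end{equation}
The integral shows that $F=1+\frac{7}{30}\tau+\frac{2}{21}\tau^2+\dots$ has
positive coefficients. Hence $F\ge1$, $F$ is a decreasing convex function of
$m^2$, and $f(m)=F(m)/m$ is a decreasing convex function of $m$.

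We assume that $m_1\ge m_h/2$, and that either $m_1\ge m_t$ or the top quark
does not mix with the new quarks. Define
\begin{equation}
B=\sum_{\rm new}\kappa_im_i^2,\qquad
\Phi(\mu^2)=\frac{\mu}{2}\,\big[f(m_1)-f(m_1+2\mu)\big].
\end{equation}
The main statement is the following. \emph{For every such quark sector there
exist $\bar m\ge m_1$ and $\mu\ge0$ for which}
\begin{equation}
B=n\bar m^2+N_V\mu^2,\qquad K\ge nF(\bar m)-N_V\Phi(\mu^2).
\label{eq:main}
\end{equation}

\paragraph{The sum rule.}
Let $\Gamma_L$ act on $q_L$ as $+1$ on multiplets of half-integer isospin and
as $-1$ on those of integer isospin. Let $\Gamma_R$ act on $q_R$ in the same
way. A bare mass connects equal isospins, whereas a Yukawa coupling changes
the isospin by $1/2$. Therefore
\begin{equation}
\Gamma_LM_0\Gamma_R=M_0,\qquad \Gamma_LY\Gamma_R=-Y,\qquad
Y=\tfrac12(M-\Gamma_LM\Gamma_R).
\label{eq:parity}
\end{equation}
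In the mass basis $\Gamma_L$ and $\Gamma_R$ are Hermitian unitary matrices of
the same size. Put\footnote{These combinations are familiar from the index
theory of a pair of projections \cite{ASS}.}
\[
A=\tfrac12(\Gamma_L-\Gamma_R),\qquad V=\tfrac12(\Gamma_L+\Gamma_R).
\]
Then $\sum_j(|A_{ij}|^2+|V_{ij}|^2)=1$ and
$\re[(\Gamma_L)_{ij}(\Gamma_R)_{ji}]=|V_{ij}|^2-|A_{ij}|^2$. The diagonal
elements of the last equation in (\ref{eq:parity}) become
\begin{equation}
\kappa_im_i=\frac12\sum_j\Big[|A_{ij}|^2(m_i+m_j)+|V_{ij}|^2(m_i-m_j)\Big].
\label{eq:sumrule}
\end{equation}
This is exact in all mixing angles and phases.

Let $i$ be a new quark. By our assumption, the terms in which $j$ is a known
quark are non-negative, and we drop them. Multiply by a positive weight
$g_i$, sum over $i$ and symmetrize:
\begin{equation}
\sum_i\kappa_im_ig_i\ge\frac14\sum_{i,j}
\Big[|A_{ij}|^2(m_i+m_j)(g_i+g_j)+|V_{ij}|^2(m_i-m_j)(g_i-g_j)\Big].
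\label{eq:weights}
\end{equation}
Here and in the rest of the proof the sums run over new quarks only. Write
$m_{ij}=(m_i+m_j)/2$ and $\mu_{ij}=|m_i-m_j|/2$. The choice $g_i=m_i$ gives
\begin{equation}
B\ge B_A+B_V,\qquad B_A=\sum|A_{ij}|^2m_{ij}^2,\qquad
B_V=\sum|V_{ij}|^2\mu_{ij}^2 .
\label{eq:B}
\end{equation}
Next take $g_i=f(m_i)$. Since $f$ is decreasing and convex,
\[
f(m_i)+f(m_j)\ge2f(m_{ij}),\qquad
|f(m_i)-f(m_j)|\le f(m_1)-f(m_1+2\mu_{ij}),
\]
and (\ref{eq:weights}) gives
\begin{equation}
K\ge\sum|A_{ij}|^2F(m_{ij})-\sum|V_{ij}|^2\Phi(\mu_{ij}^2).
\label{eq:K}
\end{equation}

\paragraph{Counting the generations.}
The matrices act on a space of dimension $d=6+n+N_V$. Suppose that $p$ of the
$N_V$ vector-like quarks belong to multiplets of half-integer isospin. The
subspace $\Gamma_L=+1$ has dimension $6+n+p$, and the subspace $\Gamma_R=-1$
has dimension $d-p$. Their intersection therefore has dimension at least
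$6+n$. It contains at least $n$ independent vectors with no component along
the six known quarks. On these vectors $A=1$. So the block of $A$ belonging
to the new quarks has at least $n$ unit eigenvalues, and
\begin{equation}
w\equiv\sum|A_{ij}|^2\ge n,\qquad \sum|V_{ij}|^2\le n+N_V-w\le N_V .
\label{eq:index}
\end{equation}
This is the only place where chirality is used.

\paragraph{Convexity.}
Define $\bar m^2=B_A/n$ and $\mu^2=(B-B_A)/N_V$. By (\ref{eq:B}) and
(\ref{eq:index}), $\bar m\ge m_1$ and $\mu^2\ge B_V/N_V$. Jensen's inequality
for $F$ as a function of $m^2$ gives
\[
\sum|A_{ij}|^2F(m_{ij})\ge wF\big(\sqrt{B_A/w}\big)\ge nF(\bar m).
\]
The derivative
\[
\Phi'(\mu^2)=\frac{f(m_1)-f(m_1+2\mu)}{4\mu}-\frac12f'(m_1+2\mu)
\]
is positive and decreasing. Thus $\Phi$ is increasing and concave, with
$\Phi(0)=0$. We complete the weights $|V_{ij}|^2$ to a total of $N_V$ by
adding a weight at zero, and apply Jensen's inequality again:
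\[
\sum|V_{ij}|^2\Phi(\mu_{ij}^2)\le N_V\Phi(B_V/N_V)\le N_V\Phi(\mu^2).
\]
Substitution in (\ref{eq:K}) proves (\ref{eq:main}). For $N_V=0$ the $V$ terms
are absent and one takes $\bar m^2=B/n$. This gives $K\ge n$, the usual
enhancement.

\paragraph{The bound is attained.}
Let $N_V$ be a positive multiple of four, and give all the new chiral quarks
the mass $\bar m$. Add $N_V/4$ unmixed sets, each consisting of a vector-like
doublet and two vector-like singlets of charges $2/3$ and $-1/3$. For each
charge choose the doublet--singlet mass matrix
\[
\begin{pmatrix}m_1+\mu&\mu\\ \mu&m_1+\mu\end{pmatrix},
\]
where the off-diagonal entries come from the Higgs field. The eigenstates
have masses $m_1$ and $m_1+2\mu$, with $\kappa_im_i=-\mu$ and $+\mu$. Each
such pair adds $2\mu^2$ to $B$ and $-2\Phi(\mu^2)$ to $K$, so
(\ref{eq:main}) holds with equality. At given $N_g$, $N_V$, $m_1$ and $B$, no
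choice of representations or mixing gives a smaller $K$ than the best member
of this family.

For example, $N_g=1$, $N_V=4$, $\bar m=m_1=150$~GeV and $\mu\approx203$~GeV
give $K=0$. The cancellation holds for each charge separately, so the new
quarks also drop out of $h\to\gamma\gamma$. We do not claim that this example
passes other tests. It shows that gluon fusion alone cannot exclude an extra
generation in our class of theories.

\section{Unitarity for arbitrary quark multiplets}\label{sec:unit}

Equation (\ref{eq:parity}) implies $\Tr M_0^\dagger Y=0$, where traces do not
include color. Hence
\begin{equation}
\Tr Y^\dagger Y=\re\Tr M^\dagger Y=\kappa_tm_t^2+B,
\label{eq:trace}
\end{equation}
again without the light quarks. We impose the standard condition
$|a_0|\le1/2$ on the tree-level $J=0$ amplitudes at high energy, with the
gauge couplings neglected \cite{AABN}. \emph{For any quark multiplets this
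condition implies}
\begin{equation}
\Tr Y^\dagger Y\le\frac{8\pi v^2}{5}\simeq(552~{\rm GeV})^2 .
\label{eq:unit}
\end{equation}

Write $y=y_4$ and $\|y\|^2=\Tr y^\dagger y$. Consider the color-singlet $J=0$
state created by $\bar q_Lyq_R+{\rm h.c.}$ Its squared norm is
$2N_c\|y\|^2$, with $N_c=3$. The exchange of $\phi_\alpha$ in the $s$ channel
gives a constant amplitude, equal to minus the product of the two couplings.
The exchange in the crossed channel flips both helicities. It gives the same
constant with crossed flavor and color indices (see Table~2 and Eq.~(4.6) of
\cite{AABN}). The diagonal amplitude for the normalized state is therefore
\begin{equation}
-16\pi a_0=\frac{2N_c\sum_\alpha(\re\Tr y^\dagger y_\alpha)^2+C}{\|y\|^2}
\ge 6\|y\|^2+\frac{C}{\|y\|^2},\qquad
C=\re\sum_\alpha\Tr\big[(y^\dagger y_\alpha)^2\big].
\label{eq:a0}
\end{equation}
For one flavor and one real scalar this formula gives $(2N_c+1)y^2$, in
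agreement with \cite{AABN}.

It remains to show that $C\ge-\|y\|^4$. By (\ref{eq:parity}) and $SU(2)$
invariance, the $y_\alpha$ split into two blocks. In the first block the
left-handed quarks have half-integer isospin, and in the second the
right-handed ones do. Both $C$ and $\|y\|^2$ are sums over the blocks, so it
is enough to prove the inequality in each block.

In the first block put $X=yy^\dagger$ and
$\Omega=\sum_\alpha y_\alpha y_\alpha^\dagger$. The group $SU(2)$ acts
transitively on the directions of $\phi$. Hence all $\|y_\alpha\|$ are equal
and $\Tr\Omega=4\|y\|^2$. The matrix $\Omega$ is non-negative and commutes
with $SU(2)$. It acts on half-integer isospins, so each of its eigenvalues has
even multiplicity. Consequently
\[
\Tr\Omega^2\le\tfrac12(\Tr\Omega)^2=8\|y\|^4 .
\]
For $\alpha=1,2,3$ the Cauchy--Schwarz inequality gives
$\re\Tr[(y^\dagger y_\alpha)^2]\ge-\Tr(Xy_\alpha y_\alpha^\dagger)$. Thus
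\[
C\ge\Tr X^2-\Tr[X(\Omega-X)]
=2\Tr\big[(X-\tfrac14\Omega)^2\big]-\tfrac18\Tr\Omega^2\ge-\|y\|^4 .
\]
In the second block we replace $y_\alpha$ by $y_\alpha^\dagger$, which leaves
$C$ unchanged, and argue in the same way.

We obtain $16\pi|a_0|\ge5\|y\|^2$, which proves (\ref{eq:unit}). For one
degenerate chiral doublet every step is an equality, and the coefficient 5 is
the one found in \cite{CFH}.

\section{Comparison with experimental data}\label{sec:data}

We use $F(\bar m)\ge1$ and $\bar m\ge m_1$ in (\ref{eq:main}), together with
(\ref{eq:trace}) and (\ref{eq:unit}). The result is
\begin{equation}
n-K\le N_V\,\Phi\Big(\frac{B_0-nm_1^2}{N_V}\Big),\qquad
B_0=\frac{8\pi v^2}{5}-\kappa_tm_t^2 .
\label{eq:final}
\end{equation}
The right-hand side decreases with $m_1$, so this is an upper bound on $m_1$.
It increases with $N_V$, but only to a finite limit, since
$\Phi(\mu^2)\le|f'(m_1)|\,\mu^2$. For \emph{any} number of vector-like quarks
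we find
\begin{equation}
\Big(n+\frac{n-K}{\gamma}\Big)m_1^2\le B\le B_0,\qquad
\gamma=m_1^2|f'(m_1)|=1+\frac{7}{10}\tau+\frac{10}{21}\tau^2+\dots
\label{eq:anyN}
\end{equation}

The ATLAS combination (Table~2 of \cite{ATLAS26}) gives the following
production cross sections, with the SM predictions in brackets:
\[
\begin{array}{lll}
\mbox{gluon fusion and }b\bar bh: & 46.7^{+2.9}_{-2.8}~{\rm pb}
 & [44.8\pm2.6~{\rm pb}],\\[2pt]
\mbox{vector boson fusion}: & 3.6\pm0.4~{\rm pb} & [3.50\pm0.07~{\rm pb}],\\[2pt]
t\bar th: & 0.32\pm0.07~{\rm pb} & [0.50\pm0.05~{\rm pb}].
\end{array}
\]
The tree-level rate of vector boson fusion is standard in our theories. We
normalize to it, so that the total Higgs width cancels. Adding the errors in
quadrature gives $\kappa_g=1.01(7)$, $\kappa_t=0.79(11)$ and
$\kappa_g-\kappa_t=0.22(11)$, where $\kappa_g^2$ is the left-hand side of
(\ref{eq:rate}).\footnote{These cross sections were extracted with SM
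branching ratios. The earlier fit \cite{ATLAS22}, in which the photon and
fermion couplings are free, gives $\kappa_g=0.95(7)$ and $\kappa_t=0.94(11)$.
It also satisfies (\ref{eq:inputs}).} With $F(m_t)=1.03$, the following
limits allow for more than two standard deviations:
\begin{equation}
\begin{array}{lll}
K\le0.2, & \kappa_t=1 & \mbox{(no mixing with the top quark)},\\
K\le0.5, & \kappa_t\ge0.5 & \mbox{(any mixing)}.
\end{array}
\label{eq:inputs}
\end{equation}
A gluon fusion amplitude of reversed sign needs a still smaller $K$, and is
therefore included.

\begin{table}[t]
\centering
\caption{Upper bounds on the mass of the lightest new quark in GeV, rounded up
to a multiple of 5~GeV. The third column uses only $nm_1^2\le B_0$. The last
three columns follow from (\ref{eq:final})--(\ref{eq:inputs}).}
\label{tab:bounds}
\medskip
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$N_g$ & Top mixing & Unitarity alone & Any $N_V$ & $N_V\le10-2N_g$ & $N_V\le4$\\
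\hline
1 & any  & 385 & 290 & 235 & 215\\
\hline
1 & none & 375 & 275 & 210 & 190\\
2 & none & 265 & 195 & 125 & 115\\
3 & none & 215 & 160 & 85  & 85\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab:bounds} uses $v=246.22$~GeV, $m_t=172.6$~GeV and
$m_h=125.1$~GeV. Each entry can be checked by one substitution. For instance,
take $n=2$, $N_V=8$, $\kappa_t=1$ and $m_1=210$~GeV. The argument of $\Phi$ is
$(152.8~{\rm GeV})^2$, and the right-hand side of (\ref{eq:final}) is $1.78$,
below the required $1.8$. The mass assumptions of Section~\ref{sec:sum} cost
nothing here. If they fail, then $m_1<m_h/2$, or $m_1<m_t$ in the first row,
and the tabulated bound holds anyway.

The entries are bounds on perturbative theories, not confidence limits.
Higher-order corrections are not included. The Yukawa expansion parameter
$N_c\Tr Y^\dagger Y/8\pi^2v^2$ is at most $0.2$. If the unitarity condition is
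relaxed to $|a_0|\le1$, the entries grow by a factor of at most $1.46$.

Colorless scalars may also be added, provided that they neither mix with $h$
nor contribute to electroweak symmetry breaking. This includes extra doublets
in the alignment limit. Section~\ref{sec:sum} is then unchanged. In
Section~\ref{sec:unit} we keep only one of the two helicity components of the
state. The crossed channel drops out and all $s$-channel terms have the same
sign, so $16\pi|a_0|\ge3\|y\|^2$. The entries grow by a factor of at most
$1.32$. Colored scalars and scalars mixing with $h$ lie outside our analysis.

\section{Extra generations in case of asymptotically free QCD}\label{sec:AF}

So far all colored fermions were triplets. If QCD is asymptotically free, this
restriction can be removed.

A Weyl fermion with Dynkin index $T$ counts as $T$ quark flavors in the
one-loop beta function, and the total must be less than $33/2$. Four
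generations already supply eight flavors. A Yukawa coupling in a higher color
representation involves at least three Weyl fermions, since the smallest
possibility is an isodoublet and an isosinglet. For $T\ge3$ they add at least
nine flavors. The only higher representation with $T<3$ is the sextet, with
$T=5/2$. It is complex, so at least four Weyl fermions are needed to leave no
massless state, and they add ten flavors. In both cases asymptotic freedom is
lost.

Thus only triplets contribute to $gg\to h$, and $N_V\le10-2N_g$. The fifth
column of Table~\ref{tab:bounds} therefore applies to every renormalizable
extension of the SM by massive fermions in which QCD is asymptotically free.
One extra generation requires a new quark below 235~GeV. Without top mixing,
two extra generations require one below 125~GeV. Three or more require one
below 85~GeV, inside the kinematic range of LEP-2.

\section{Heavy neutrino with $m_N<m_h/2$}\label{sec:nu}

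A Dirac neutrino of mass 50~GeV with the standard Yukawa coupling has
\[
\Gamma(h\to N\bar N)=\frac{m_hm_N^2}{8\pi v^2}
\Big(1-\frac{4m_N^2}{m_h^2}\Big)^{3/2}\approx45~{\rm MeV},
\]
about ten times the SM Higgs width. This closes the window of \cite{Ilyin} in
the minimal model. The argument does not extend to general fermion content,
because mixing with vector-like leptons changes the Higgs couplings of chiral
leptons \cite{KPW}. Such leptons also contribute to the oblique parameters and
to $h\to\gamma\gamma$.

None of these quantities enters (\ref{eq:final}), and an invisible width
cancels in the ratios used for (\ref{eq:inputs}). Table~\ref{tab:bounds}
therefore holds for every $m_N$, for Dirac or Majorana masses, and in the
presence of any other colorless fermions. In particular, consider the two
extra generations with $m_N\approx50$~GeV allowed in \cite{Ilyin}. There the
new quarks were unmixed and not lighter than 130~GeV. No set of additional
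fermions can make this scenario satisfy both gluon fusion and unitarity while
keeping QCD asymptotically free, the top quark unmixed and all new quarks
above 130~GeV.

\section{Possibility for a search at large transverse momentum}\label{sec:pt}

We have not excluded the masses below the entries of Table~\ref{tab:bounds}.
They can be tested without knowing how the new quarks decay, because the
cancellation cannot persist in the production of $h$ with a hard jet. This
process was proposed as a way to resolve the loop of top partners in
\cite{BMS,GSSW}.

For $p_T$ far above all masses, the leading term of the one-loop amplitude of
a quark is proportional to $\kappa_im_i^2\ln^2p_T$, with a coefficient
independent of the quark \cite{BG,BMS}. By (\ref{eq:trace}), the sum over
quarks is proportional to $\Tr Y^\dagger Y$, in which no cancellation is
possible. Without top mixing, (\ref{eq:anyN}) gives for the leading-order
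cross section
\begin{equation}
\frac{d\sigma/dp_T}{d\sigma_{\rm SM}/dp_T}\;\longrightarrow\;
\Big(\frac{\Tr Y^\dagger Y}{m_t^2}\Big)^2\ge
\Big[1+\Big(n+\frac{n-K}{\gamma}\Big)\frac{m_1^2}{m_t^2}\Big]^2 .
\end{equation}
This inequality does not use unitarity. For one extra generation and
$K\le0.2$, its right-hand side exceeds 4 at $m_1=100$~GeV and 20 at $m_1=m_t$.
The limit is approached only logarithmically. Turning it into an LHC exclusion
requires a calculation at finite $p_T$, which we have not made.

\end{document}
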